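\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Overgroups of $\pi$-Hall subgroups in $\D_\pi$-groups:\\
a proof without maximal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a set $\pi$ of primes, $\D_\pi$ is the class of finite groups whose maximal
$\pi$-subgroups form one conjugacy class. By a theorem of Manzaeva, Revin and
Vdovin, this property is inherited by every subgroup containing a $\pi$-Hall
subgroup. We give a short proof that covers all $\pi$ and needs no
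classification of maximal subgroups. It rests on the following criterion. If a
$\pi$-Hall subgroup $H$ of $G$ has a Sylow tower and order not divisible by~$6$,
then $G\in\D_\pi$ as soon as every $\pi$-subgroup of $G$ is isomorphic to a
subgroup of~$H$.
\end{abstract}

\section{Introduction}

Fix a set $\pi$ of primes and write $\pi'$ for its complement. The primes
dividing an integer $n$ form the set $\pi(n)$, and $\pi(G)$ stands for
$\pi(|G|)$. A finite group $G$ is a \emph{$\pi$-group} when
$\pi(G)\subseteq\pi$. A \emph{$\pi$-Hall subgroup} is a $\pi$-subgroup whose
index has no prime divisor in~$\pi$. In the notation of P.~Hall \cite{Hall},
$G\in\E_\pi$ means that $G$ has a $\pi$-Hall subgroup, and $G\in\D_\pi$ means
that it has one containing a conjugate of every $\pi$-subgroup of~$G$.

Our subject is the following question from the Kourovka notebook.

\bigskip
\noindent{\bfseries Problem 1.} \cite[Problem 17.44(b)]{Kour} Does the property
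$\D_\pi$ pass from a group to every subgroup that contains one of its
$\pi$-Hall subgroups?
\bigskip

The answer is positive, and it was obtained in three stages. Vdovin, Manzaeva
and Revin \cite{VMR12} reduced the problem to simple groups and treated the
alternating groups, the sporadic groups and the groups of Lie type whose
characteristic lies in~$\pi$. Manzaeva \cite{Man14} settled the case $2\in\pi$,
working with maximal subgroups of odd index. The remaining case is due to
Manzaeva \cite{Man15} and, in its published form, to the three authors
\cite{VMR20}. There the overgroup is located by means of Aschbacher's theorem,
the tables of Kleidman and Liebeck, and the description of maximal subgroups of
the exceptional groups. We give a new proof of the whole result.

\begin{thm}[Main theorem]\label{main}
Let $\pi$ be any set of primes, $G\in\D_\pi$, and $H$ a $\pi$-Hall subgroup
of~$G$. If $H\le M\le G$, then $M\in\D_\pi$.
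\end{thm}

The difficulty is that an element conjugating a $\pi$-subgroup of $M$ into $H$
need not belong to~$M$. We show that, in the cases that matter, it is enough to
remember the embedding and forget the element.

\begin{thm}\label{crit}
Let $H$ be a $\pi$-Hall subgroup of a finite group~$M$. Suppose that $H$ has a
Sylow tower and that $6$ does not divide~$|H|$. Then $M\in\D_\pi$ if and only if
every $\pi$-subgroup of $M$ is isomorphic to a subgroup of~$H$.
\end{thm}

The last condition obviously passes to subgroups containing $H$, and
Theorem~\ref{main} follows in a few lines. Some hypothesis on $H$ is necessary:
every $\{2,3\}$-subgroup of $\GL_3(2)$ embeds in $S_4$, but there are two classes
of $\{2,3\}$-Hall subgroups isomorphic to~$S_4$.

Like the earlier proofs, ours depends on the classification of finite simple
groups. It does so through the theorem of Revin and Vdovin that $\D_\pi$ is
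determined by composition factors, and through the description of Hall
subgroups of simple groups (Lemmas \ref{basic}(e), \ref{tower} and~\ref{list}).
These results are inputs of the earlier work as well. We use none of the cases
of Problem~1 proved in \cite{VMR12,Man14,Man15,VMR20}.

Two ideas are taken from \cite{Man15}. Step~1 of that paper transfers the normal
structure of $\pi$-subgroups to the composition factors of~$M$. Its Step~2
excludes certain linear and unitary groups, when $M$ is almost simple, by finding
too large a centralizer of a Sylow subgroup. The new point is that this second
obstruction can be lifted from a composition factor to an arbitrary group~$M$
(our Step~2), so that the position of $M$ in $G$ becomes irrelevant. Our Steps~3
and~4 are direct proofs of sufficient conditions for $\D_\pi$ of the kind found
in \cite{Gross86}, \cite[Theorem~5]{VR02} and \cite{Rev08}. The count of tori in
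Lemma~\ref{tori} belongs to the generic Sylow theory of Brou\'e and
Malle~\cite{BM}.

\section{Notation and preliminary results}

Groups are finite, except for algebraic groups, which carry a bar. For a prime
$r$, the $r$-part of an integer $n$ is $n_r$, and $[x]$ is the integer part
of~$x$. The letter $q$ denotes a power of a prime~$p$. Signs $\eps,\eta$ are
identified with $\pm1$, and $\SL_n^+=\SL_n$, $\SL_n^-=\SU_n$. The Tits group is
counted as sporadic. We shall use the elementary identity
\begin{equation}\label{lte}
(u^d-1)_s=(u-1)_s\,d_s,
\end{equation}
valid for a prime $s$ dividing $u-1$, provided that $4$ divides $u-1$ if $s=2$.

Let $\prec$ be a linear order on the primes. A group has a \emph{Sylow tower of
complexion $\prec$} if it has a normal $\{t\mid t\preceq s\}$-Hall subgroup for
every prime~$s$. Such groups are closed under subgroups, quotients and central
extensions. We say that $X$ \emph{satisfies} (T), for the given order, if all
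$\pi$-subgroups of $X$ have a Sylow tower of complexion~$\prec$. In such a group,
for distinct $s,t\in\pi$,
\begin{equation}\label{order}
\text{if an $s$-element normalizes but does not centralize a $t$-subgroup, then }
t\prec s.
\end{equation}

\begin{lem}\label{basic}
Let $N$ be a normal subgroup of~$G$.
\begin{enumerate}[\rm(a)]
\item If $H$ is a $\pi$-Hall subgroup of $G$, then $H\cap N$ and $HN/N$ are
$\pi$-Hall subgroups of $N$ and $G/N$ {\rm\cite[Lemma~1]{Hall}}.
\item Each $\pi$-subgroup of $G/N$ is the image of a $\pi$-subgroup of $G$
{\rm\cite[Lemma~2.1(b)]{RV10}}.
\item A group with a nilpotent $\pi$-Hall subgroup lies in $\D_\pi$
{\rm\cite{Wie}}.
\item Two $\pi$-Hall subgroups with Sylow towers of the same complexion are
conjugate {\rm\cite[Theorem~A1]{Hall}}.
\item $G\in\D_\pi$ if and only if $N\in\D_\pi$ and $G/N\in\D_\pi$
{\rm\cite[Theorem~7.7]{RV06}}.
\end{enumerate}
\end{lem}

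The next two lemmas contain all that we need from the description of Hall
subgroups of simple groups.

\begin{lem}\label{tower}
Let $H$ be a $\pi$-Hall subgroup of a nonabelian simple group $S\in\D_\pi$. If
$H\ne S$, then $6$ does not divide $|H|$ and $H$ has a Sylow tower.
\end{lem}

The first assertion is \cite[Lemma~4]{GRV}. The second then follows from
\cite[Theorem~B]{Gross87} and \cite[Lemma~5.1, Theorem~5.2]{RV06}; see
\cite[Lemma~11]{VR12}.

\begin{lem}\label{list}
Let $S\in\E_\pi\setminus\D_\pi$ be simple, and put $\sigma=\pi\cap\pi(S)$. If
$\{2,3\}\not\subseteq\sigma$, then $S$ falls under one of the following cases.
\begin{enumerate}[\rm(a)]
\item $S$ is $J_1$ or ${}^2G_2(q)$, and $2,7\in\sigma$.
\item $S$ is of Lie type in characteristic $p\in\sigma$, and a $\pi$-Hall
subgroup lies in a Borel subgroup.
\item $S$ is of Lie type over $\F_q$ and is not a Suzuki or Ree group. For some
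sign $\eps$ we have $\sigma\subseteq\pi(q-\eps)$, and $4$ divides $q-\eps$ if
$2\in\sigma$.
\item $S=O'N$ and $\sigma=\{3,5\}$.
\item $S=\PSL_n^\eta(q)$ and $2,p\notin\sigma$. For $r=\min\sigma$, the order of
$\eta q$ modulo $r$ is $r-1$, $(q^{r-1}-1)_r=r$ and $[n/(r-1)]=[n/r]$. Every
other prime in $\sigma$ divides $q-\eta$ and exceeds~$n$.
\end{enumerate}
\end{lem}

This is a coarse form of published lists. If $S$ is of Lie type in
characteristic $p\in\sigma$, then (b) holds by \cite[Lemma~8]{GRV}. For the other
groups with $2\notin\sigma$, see \cite[Theorem~6.14]{Gross86} and
\cite[Lemmas~5--7]{Rev09}. The list there, reproduced in \cite{Man15,VMR20},
consists of (d), (e) and some groups of types $F_4$, $E_6$, ${}^2E_6$, $E_7$,
$E_8$, all of which satisfy~(c). Now let $2\in\sigma$, so that $3\notin\sigma$.
No alternating group occurs, and the only sporadic group is $J_1$, with
$\sigma=\{2,7\}$ \cite[Lemmas~5 and~7]{GRV}. For Lie type with $p\notin\sigma$,
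\cite[Theorem~5.2]{RV06} (also \cite[Theorem~8.9]{VR11}) gives the conditions on
$\sigma$ in (c), unless $S={}^2G_2(q)$ and $\sigma=\{2,7\}$. Finally, a group
${}^2G_2(q)$ meeting those conditions with $7\notin\sigma$ lies in $\D_\pi$ by
\cite[Theorem~3, Condition~VII]{Rev08}.

We also need two facts on groups of Lie type. The first is the Borel--Tits
theorem.

\begin{lem}\label{BT}{\rm\cite[Theorem~3.1.3]{GLS}}
For every $p$-subgroup $V$ of a simple group $S$ of Lie type in
characteristic~$p$, there is a parabolic subgroup $P$, possibly $S$ itself, with
$V\le O_p(P)$ and $N_S(V)\le P$.
\end{lem}

Let $\ov G$ be a connected reductive group defined over $\F_q$, with Frobenius
map~$F$. Fix a sign $\eps$ and put $u=\eps q$. On the cocharacter lattice $Y$ of
an $F$-stable maximal torus, $F$ acts as $u\phi$, where $\phi$ has finite order
and permutes the coroots. Call the torus an \emph{$\eps$-torus} if $\phi$
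preserves some system of positive coroots. These are the maximally split tori
when $\eps=1$, and their twists by the longest element of the Weyl group when
$\eps=-1$. Thus the $\eps$-tori form one $\ov G^F$-conjugacy class
\cite[\S3.3]{Carter}. By the definition, an $\eps$-torus of $\ov G$ is also an
$\eps$-torus of every $F$-stable connected reductive subgroup containing it.

\begin{lem}\label{tori}
Let $s$ be a prime dividing $q-\eps$, and assume that $4$ divides $q-\eps$ if
$s=2$. Let $\ov T$ be an $\eps$-torus of $\ov G$, and put $T=\ov T^F$ and
$N=N_{\ov G}(\ov T)^F$. Then
\begin{enumerate}[\rm(a)]
\item the number $|\ov G^F:N|$ of $\eps$-tori is prime to $s$;
\item $N/T$ acts faithfully on the Sylow $s$-subgroup of~$T$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W$ be the Weyl group of $\ov T$, so that $N/T=C_W(\phi)$. The sum of the
positive coroots is fixed by $\phi$ and has trivial stabilizer in~$W$.

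(a) Choose basic invariants of $W$ on $Y\otimes\mathbb C$ that are eigenvectors
of $\phi$, with degrees $d_i$ and eigenvalues~$\zeta_i$. The order formula
\cite[\S2.9]{Carter} reads $|\ov G^F|=\pm q^m\prod_i(u^{d_i}-\zeta_i)$, where $m$
is the number of positive roots. Since $\phi$ fixes a regular vector, Springer's
theorem \cite[Theorem~6.4]{Spr} shows that the $\zeta_i$ are the eigenvalues of
$\phi$ on $Y\otimes\mathbb C$ and that $|C_W(\phi)|=\prod_{\zeta_i=1}d_i$. Hence
$|T|=\pm\prod_i(u-\zeta_i)$ and
\[
|\ov G^F:N|=\pm q^m\prod_{\zeta_i=1}\frac{u^{d_i}-1}{d_i(u-1)}\;
\prod_{\zeta_i\ne1}\frac{u^{d_i}-\zeta_i}{u-\zeta_i}.
\]
Extend the $s$-adic valuation $v$, with $v(s)=1$, to the algebraic numbers. The
factors of the first product have valuation zero by~\eqref{lte}. A root of unity
$\zeta\ne1$ satisfies $v(1-\zeta)\le 1/(s-1)<v(u-1)$, so
$v(u^d-\zeta)=v(1-\zeta)$ for all $d\ge1$. Therefore the factors of the second
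product have valuation zero too.

(b) The group $C_W(\phi)$ acts faithfully on the lattice $Y_0$ of $\phi$-fixed
vectors, because $Y_0$ contains a regular vector. On the subtorus corresponding
to $Y_0$, the map $F$ is $x\mapsto x^u$. So $T$ contains a $C_W(\phi)$-submodule
isomorphic to $Y_0/\ell Y_0$, where $\ell=(u-1)_s\ge3$. By Minkowski's lemma, a
finite group of integral matrices is mapped injectively by reduction modulo any
integer $\ell\ge3$.
\end{proof}

\section{Proof of the main theorem}

We first deduce Theorem~\ref{main} from Theorem~\ref{crit}. Let $G\in\D_\pi$ and
$H\le M\le G$. Take a composition series $1=G_0<\dots<G_k=G$, and let $H_i\le M_i$
be the images of $H\cap G_i$ and $M\cap G_i$ in $S_i=G_i/G_{i-1}$. By
Lemma~\ref{basic}(a,e), $S_i\in\D_\pi$ and $H_i$ is a $\pi$-Hall subgroup
of~$S_i$. In particular, every $\pi$-subgroup of $M_i$ is isomorphic to a subgroup
of~$H_i$. If $S_i$ is abelian or a $\pi$-group, then $M_i\in\D_\pi$ trivially.
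Otherwise $M_i\in\D_\pi$ by Lemma~\ref{tower} and Theorem~\ref{crit}. The $M_i$
are isomorphic to the factors of the subnormal series $(M\cap G_i)$ of $M$, so
$M\in\D_\pi$ by Lemma~\ref{basic}(e).

It remains to prove Theorem~\ref{crit}, where only the ``if'' part needs an
argument. From now on, $H$ is a $\pi$-Hall subgroup of $M$ with a Sylow tower of
complexion $\prec$ and order not divisible by~$6$, and every $\pi$-subgroup of $M$
embeds in~$H$. Suppose that $M\notin\D_\pi$. By Lemma~\ref{basic}(e), some chief
factor of $M$ is a direct product of copies of a nonabelian simple group
$S\notin\D_\pi$. Fix one of these copies. The intersection $H_S$ of $S$ with the
image of $H$ is a $\pi$-Hall subgroup of $S$, so $S$ is on the list of
Lemma~\ref{list}. Put $\sigma=\pi\cap\pi(S)$ and note that $|\sigma|\ge2$ by
Sylow's theorem.

Steps 1 and 2 derive two properties of $S$ from the embedding hypothesis. The
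first excludes cases (a)--(c) of Lemma~\ref{list}, and the second excludes (d)
and~(e).

\bigskip
{\bf Step 1.} The group $S$ and its central extensions satisfy (T).

\begin{proof}
The group $M$ satisfies (T), since its $\pi$-subgroups embed in~$H$. The property
passes to subgroups and central extensions, and to quotients by
Lemma~\ref{basic}(b).
\end{proof}

{\bf Step 2.} Let $r\in\sigma$ not divide $|\Out(S)|$, and let $P$ be a Sylow
$r$-subgroup of~$H_S$. Then $N_{H_S}(P)$ is a $\pi$-Hall subgroup of $N_S(P)$.

\begin{proof}
Let $R$ be a Sylow $r$-subgroup of $H$. For $t\in\pi$, take a Sylow $t$-subgroup
$Q$ of $N_M(R)$. The $\pi$-group $RQ$ embeds in $H$, and the image of $R$ is a
Sylow subgroup of~$H$. Hence $|Q|$ divides $|N_H(R)|$. This proves that
\begin{equation}\label{norm}
N_H(R)\text{ is a $\pi$-Hall subgroup of }N_M(R).
\end{equation}
By the Frattini argument, $N_M(R)$ maps onto the normalizer of the image of $R$ in
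any quotient of~$M$. So \eqref{norm} holds in every quotient. As we shall use
nothing else about $M$ in this step, we may assume that $S$ is a direct factor of
a minimal normal subgroup $L$ of~$M$. Then $H_S=H\cap S$, and by Sylow's theorem
we may take $P=R\cap S$.

We claim that the projection $L\to S$ maps $N_L(R)$ onto $N_S(P)$. The image
certainly normalizes $R\cap S=P$. Conversely, let $x\in N_S(P)$. The group
$R_1=N_R(S)$ induces inner automorphisms of $S$, because $r$ does not divide
$|\Out(S)|$. They form an $r$-group containing those induced by the Sylow subgroup
$P$, so they are all induced by~$P$. Thus $x^a\in xP$ for every $a\in R_1$. Choose
a right transversal $g_1=1,g_2,\dots,g_m$ of $R_1$ in $R$ and put
\[
y=x^{g_1}x^{g_2}\cdots x^{g_m}.
\]
The terms lie in distinct direct factors of $L$, and $y$ projects to~$x$. If
$h\in R$ and $g_ih\in R_1g_j$, then $x^{g_ih}\in x^{g_j}P^{g_j}$. Consequently
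$y^h\in yR$ for all $h\in R$, which means that $y$ normalizes~$R$. The claim
follows.

Since $N_L(R)$ is normal in $N_M(R)$, statement \eqref{norm} shows that
$N_{H\cap L}(R)$ is a $\pi$-Hall subgroup of $N_L(R)$. Its projection is therefore
a $\pi$-Hall subgroup of $N_S(P)$. It lies in the projection of $H\cap L$, which
is a $\pi$-subgroup containing $H_S$ and so equals~$H_S$.
\end{proof}

{\bf Step 3.} Cases (a) and (b) of Lemma~\ref{list} do not occur.

\begin{proof}
The groups $J_1$ and $\PSL_2(8)\le{}^2G_2(q)$ contain Frobenius subgroups of
orders $2^3\cdot7$ and $7\cdot2$ \cite{Atlas}. In case (a), \eqref{order} would
give both $2\prec7$ and $7\prec2$.

In case (b), a Borel subgroup contains a $\pi$-Hall subgroup $UA$ of $S$, where
$U$ is its normal Sylow $p$-subgroup and $A$ is an abelian $p'$-group. As
$C_S(U)\le U$, \eqref{order} shows that $p$ is the $\prec$-least element
of~$\sigma$. So every $\pi$-subgroup of $S$ has the form $K=V\rtimes B$, with $V$
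a $p$-group and $B$ a $p'$-group. Lemma~\ref{BT} gives a parabolic subgroup
$P\ge K$ with $V\le O_p(P)$. After conjugating $K$ and $P$, we may assume that
$UA\le P$. Now $A$ is an abelian $(\sigma\setminus\{p\})$-Hall subgroup of $P$, so
$B^x\le A$ for some $x\in P$ by Lemma~\ref{basic}(c). Then
$K^x\le O_p(P)A\le UA$. Hence $S\in\D_\pi$, a contradiction.
\end{proof}

{\bf Step 4.} Case (c) does not occur.

\begin{proof}
Write $S=X/Z(X)$, where $X=\ov G^F$ and $\ov G$ is simple and simply connected.
Then $\pi(X)=\pi(S)$, and $X$ satisfies (T) by Step~1. Take $\ov T$, $T$ and $N$
as in Lemma~\ref{tori}, which applies to every prime in~$\sigma$. Let $r$ be the
$\prec$-greatest element of $\sigma$, and put $\tau=\sigma\setminus\{r\}$.

No $s\in\tau$ divides $|N/T|$. Indeed, by Lemma~\ref{tori}(b) an $s$-element of
$N\setminus T$ would act nontrivially on the Sylow $r$-subgroup of $T$, and
\eqref{order} would give $r\prec s$. By Lemma~\ref{tori}(a), the $\tau$-Hall
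subgroup $A$ of $T$ is therefore an abelian $\tau$-Hall subgroup of~$X$. Moreover,
if $R$ is a Sylow $r$-subgroup of $N$, then $AR$ is a $\pi$-Hall subgroup of~$X$.

Let $K$ be a $\pi$-subgroup of $X$. By (T), $K=B\rtimes Q$ with $B$ a $\tau$-group
and $Q$ an $r$-group. By Lemma~\ref{basic}(c), we may assume that $B\le A$. The
group $\ov C=C_{\ov G}(B)^\circ$ is connected reductive, is $F$-stable,
contains~$\ov T$, and is normalized by~$Q$. Thus $Q$ permutes the $\eps$-tori
of~$\ov C$. Their number is prime to $r$ by Lemma~\ref{tori}(a), so $Q$ normalizes
one of them. This torus is conjugate to $\ov T$ under $\ov C^F$, which
centralizes~$B$. Hence we may assume in addition that $Q\le N$. Choose $x\in N$
with $Q^x\le R$. Then $K^x\le AR$. We have shown that $X\in\D_\pi$, and so
$S\in\D_\pi$, a contradiction.
\end{proof}

{\bf Step 5.} Cases (d) and (e) do not occur.

\begin{proof}
In case (d), $|\Out(S)|=2$, $|H_S|=3^4\cdot5$, and $S$ has elements of order~$15$
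\cite{Atlas}. Let $P$ be a Sylow $5$-subgroup of~$H_S$. If $P$ were normal in
$H_S$, then $H_S$ would be nilpotent, contrary to Lemma~\ref{basic}(c). Since none
of $3,9,27$ is congruent to $1$ modulo~$5$, it follows that $N_{H_S}(P)=P$. But
$3$ divides $|N_S(P)|$, which contradicts Step~2.

Consider case (e), and write $q=p^f$. The prime $r$ does not divide $q-\eta$,
because $\eta q$ has order $r-1\ge2$ modulo~$r$. It does not divide $f$ either,
since otherwise $r^2$ would divide $q^{r-1}-1$ by~\eqref{lte}. As $|\Out(S)|$
divides $2f\gcd(n,q-\eta)$, Step~2 applies to~$r$. The other primes in $\sigma$
exceed $n$, so the center of $X=\SL_n^\eta(q)$ is a $\pi'$-group.

Put $k=[n/r]=[n/(r-1)]$. From $kr\le n<(k+1)(r-1)$ we get $k<r-1$. The $p'$-part
of $|X|$ is $\prod_{i=2}^n|(\eta q)^i-1|$, so \eqref{lte} gives
\[
|X|_r=r^k,\qquad |X|_t=(q-\eta)_t^{\,n-1}\quad\text{for }t\in\sigma\setminus\{r\}.
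\]
In particular $k\ge1$. Fix a basis $e_1,\dots,e_n$ of the natural module,
orthonormal if $\eta=-$. Let $A$ be the $\pi$-Hall subgroup of the group of
diagonal matrices in~$X$. Let $R$ be generated by the permutation matrices of $k$
disjoint $r$-cycles, one of which is $(1,2,\dots,r)$. Then $AR$ is a $\pi$-Hall
subgroup of $X$, and $N_{AR}(R)=C_A(R)\times R$. The elements of $C_A(R)$ act as
scalars on $V=\langle e_1,\dots,e_r\rangle$.

As $p\ne r$, we have an $R$-invariant decomposition
\[
V=\langle e_1+\dots+e_r\rangle\oplus V_0,\qquad
V_0=\Bigl\{\sum_{i=1}^r c_ie_i \Bigm| \sum_{i=1}^r c_i=0\Bigr\},
\]
which is orthogonal if $\eta=-$. Take $t\in\sigma\setminus\{r\}$ and a scalar
$\lambda$ of order $t$, so that $\lambda^{q-\eta}=1$. Let $x$ act as
$\lambda^{1-r}$ on the first summand, as $\lambda$ on $V_0$, and trivially on
$e_{r+1},\dots,e_n$. Then $x$ is an element of $X$ of order $t$ that centralizes
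$R$ and $C_A(R)$. It is not scalar on $V$, because $\lambda^r\ne1$. Hence
$N_{AR}(R)\langle x\rangle$ is a $\pi$-subgroup of $N_X(R)$ properly containing
$N_{AR}(R)$.

The map $X\to S$ is injective on $\pi$-subgroups, and the image of $AR$ is
conjugate to $H_S$ by Step~1 and Lemma~\ref{basic}(d). So, for a Sylow
$r$-subgroup $P$ of $H_S$, the group $N_{H_S}(P)$ is not a $\pi$-Hall subgroup of
$N_S(P)$. This again contradicts Step~2.
\end{proof}

All cases of Lemma~\ref{list} have been excluded. Therefore $M\in\D_\pi$, which
proves Theorem~\ref{crit} and with it Theorem~\ref{main}.

\end{document}
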